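\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\phi{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}

\title{The Tree Property and the Chain Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ulrich \cite{CardChar} showed that a nonprincipal ultrafilter on a complete Boolean algebra with the $\mu$-c.c.\ cannot $\mu^+$-saturate an unsimple theory. We give a short proof which starts from the definition of the tree property. One application of Ramsey's theorem and one transfinite recursion take the place of Shelah's dichotomy theorem, the maximality of $SOP_2$, and the theory of pseudosaturation.
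\end{abstract}

\section{Introduction}

In \cite{DividingLine}, Malliaris and Shelah reduced the construction of regular ultrafilters for Keisler's order to the construction of ultrafilters on complete Boolean algebras. In this setting, the usual way to prevent saturation is to impose a chain condition on the algebra. The following theorem of Ulrich \cite[Theorems 1.9 and 9.1]{CardChar} says that this always works against unsimple theories. The terminology is reviewed in Section~\ref{Prelim}.

\begin{theorem}\label{Main}
Suppose $T$ is a complete countable unsimple theory, and the complete Boolean algebra $\B$ has the $\mu$-c.c.\ (for instance, $\mu = \cc(\B)$). Then every ultrafilter on $\B$ which $\mu^+$-saturates $T$ is principal.
\end{theorem}

Special cases are due to Malliaris and Shelah \cite{Optimals}; see also \cite{ConsUltr} for regular ultrapowers. The proof in \cite{CardChar} ends with a short pressing-down argument concerning the pattern of $TP_2$. Most of the work lies in reducing an arbitrary unsimple theory to that pattern, and this has three ingredients:

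\begin{itemize}
\item[(A)] Shelah's theorem that an unsimple theory has $TP_2$ or $SOP_2$ \cite[Theorem III.7.11]{ShelahIso}, which is proved using indiscernible trees (see \cite{KKS});
\item[(B)] The maximality of $SOP_2$, from Malliaris and Shelah's work on $\mathfrak{p} = \mathfrak{t}$ \cite{pEqualsT}, as adapted to nonstandard models of $ZFC^-$ in \cite{Pseudosat};
\item[(C)] A translation between pseudosaturation in such models and distributions in $\B$.
\end{itemize}

The maximality in (B) can now also be obtained from Chernikov's theorem that $SOP_2 = SOP_3$ \cite{Chernikov}, together with Shelah's theorem that $SOP_3$ is maximal \cite{SH500}. That route needs further work with indiscernible trees.

We keep Ulrich's pressing-down argument, and we use none of (A), (B), (C) and no maximality theorem. Two observations make this possible. First, it is enough to have a weak form of (A), in which $SOP_2$ is replaced by a finite bound on the size of consistent antichains; and this follows from Ramsey's theorem in a few lines. Second, the ordinals to which one presses down are increasing modulo the ultrafilter. Hence, in the second case of the dichotomy, they can be separated by building a single well-ordered chain in a tree, and no cuts have to be analyzed. The idea of getting upper bounds in a tree from realizations of types is the ``treetops'' method of \cite{pEqualsT}; we prove the instance we need.

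In Section~\ref{Prelim} we fix definitions. In Section~\ref{TreeSec} we prove the weak dichotomy. In Section~\ref{CCSec} we prove Theorem~\ref{Main}, as well as the additional statement about distributions in \cite[Theorem 9.1]{CardChar}. The results of \cite{CardChar} on minimal theories in the interpretability orders are neither used nor reproved.

\section{Preliminaries}\label{Prelim}

\subsection{Model-Theoretic Preliminaries}

Throughout, $T$ is a complete countable theory and $\phi(x, y)$ is a formula, where $x$ and $y$ are finite tuples. Say that a family of parameters $(b_i: i \in I)$ from a model of $T$ is \emph{consistent} if $\{\phi(x, b_i): i \in I\}$ is finitely satisfiable. Say that it is \emph{$k$-inconsistent} if $(b_i: i \in s)$ is inconsistent for every $s \in [I]^k$.

\begin{definition}
$\phi$ has the \emph{tree property} if there are $k < \omega$ and $(b_\eta: \eta \in \omega^{<\omega})$ in some model of $T$, such that the parameters along each branch are consistent, while each $(b_{\eta^\frown j}: j < \omega)$ is $k$-inconsistent. $T$ is \emph{unsimple} if some formula has the tree property.
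\end{definition}

By a \emph{forest} we mean a partial order in which the predecessors of each element are linearly ordered. An antichain of a forest is a set of pairwise incomparable elements.

\subsection{Full Boolean-Valued Models}

Suppose $\B$ is a complete Boolean algebra. We write $\cc(\B)$ for the least $\lambda$ such that $\B$ has no antichain of size $\lambda$. When $\B$ is infinite, $\cc(\B)$ is regular and uncountable, by the Erd\H{o}s--Tarski theorem \cite[Theorem 7.15]{Jech}. An ultrafilter $\U$ on $\B$ is \emph{nonprincipal} if $\bigwedge \U = 0$.

We follow the definitions of \cite{BVModels}. A $\B$-valued model $\mathbf{M}$ of $T$ is \emph{full} if the value of each existential formula is attained by a witness. In that case the quotient $\mathbf{M}/\U$ is an ordinary model of $T$, in which a formula holds exactly when its value is in $\U$. Elementary maps are those that preserve all values. $\mathbf{M}$ is \emph{$\mu^+$-saturated} if whenever $\mathbf{M}_0 \preceq \mathbf{M}$, every elementary extension of $\mathbf{M}_0$ of size at most $\mu$ embeds elementarily into $\mathbf{M}$ over $\mathbf{M}_0$.

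\begin{definition}\label{SatDef}
$\U$ \emph{$\mu^+$-saturates} $T$ if $\mathbf{M}/\U$ is $\mu^+$-saturated for some, or equivalently every, $\mu^+$-saturated full $\B$-valued model $\mathbf{M}$ of $T$.
\end{definition}

This definition comes with two facts from \cite{BVModels}: the equivalence just stated, and that every full $\B$-valued model has a full, $\mu^+$-saturated elementary extension.

\vspace{2mm}

\noindent \textbf{Convention.} We work with the forcing universe $V^{\B}$. Names are dotted, checks are omitted, and ``forced'' means ``has value $1$''. We use the maximum principle without comment.

\vspace{2mm}

The following is the definition of saturation rewritten in terms of names, and it is the only consequence of saturation we need.

\begin{lemma}\label{Realize}
Suppose $\U$ $\mu^+$-saturates $T$, $\dot{N}$ is a name for a model of $T$, and $(\dot{a}_j: j \in J)$ are names for parameters from $\dot{N}$, where $|J| \leq \mu$. Suppose $\|(\dot{a}_j: j \in s) \mbox{ is consistent}\| \in \U$ for every finite $s \subseteq J$. Then there is a name $\dot{X}$ for a subset of $J$, such that $\|j \in \dot{X}\| \in \U$ for all $j \in J$, and $(\dot{a}_j: j \in \dot{X})$ is forced to be consistent.
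\end{lemma}

\begin{proof}
The names for elements of $\dot{N}$, modulo forced equality, form a full $\B$-valued model of $T$, in which $\psi$ has value $\|\dot{N} \models \psi\|$. Let $\mathbf{M}$ be a full, $\mu^+$-saturated elementary extension of it. The formulas $\phi(x, \dot{a}_j)$ are finitely satisfiable in $\mathbf{M}/\U$, so they are realized there by the class of some $e$ from $\mathbf{M}$. Define $\dot{X}$ by $\|j \in \dot{X}\| = \|\phi(e, \dot{a}_j)\|_{\mathbf{M}}$. These values are in $\U$, and for finite $s \subseteq J$,
\[
\|s \subseteq \dot{X}\| \;\leq\; \Big\|\exists x \bigwedge_{j \in s} \phi(x, \dot{a}_j)\Big\|_{\mathbf{M}} \;=\; \|(\dot{a}_j: j \in s) \mbox{ is consistent}\|. \qedhere
\]
\end{proof}

\section{Arrays and Forests}\label{TreeSec}

Say that $(b_{i,j}: i \in I, j \in J)$ is a \emph{$k$-array} if each row $(b_{i,j}: j \in J)$ is $k$-inconsistent, and every selection of one entry from each row is consistent. Given a forest $H$, say that $(b_t: t \in H)$ is an \emph{$n$-copy of $H$} if the parameters on each chain are consistent, and the parameters on each antichain of size $n$ are inconsistent.

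The alternatives in the next lemma are the properties $k$-$TP_2$ and $n$-$TP_1$ (see \cite{KKS}), so it is a weak form of Shelah's dichotomy.

\begin{lemma}\label{Dichotomy}
Suppose $\phi$ has the tree property, with $k$ and $(b_\eta: \eta \in \omega^{<\omega})$ as witnesses. Then one of the following holds:
\begin{itemize}
\item[(A)] For every $n < \omega$, there is a $k$-array of size $n \times n$;
\item[(B)] For some $n < \omega$, every finite forest has an $n$-copy.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there is no $k$-array of size $n \times n$, and let $H$ be a finite forest. Given a labeling $\ell: H \to \omega$ and $t \in H$, put
\[
b^\ell_t = b_{(\ell(u)\,:\, u \leq t)},
\]
where the $u \leq t$ are listed in increasing order. Each chain of $H$ is sent into a branch, and so its parameters are consistent.

Color $\ell$ by the set of all $A \subseteq H$ such that $(b^\ell_t: t \in A)$ is consistent. There are $n$-element sets $Z_t \subseteq \omega$ such that all labelings in $\prod_{t \in H} Z_t$ have the same color. (Enumerate $H$, identify the strictly increasing labelings with $[\omega]^{|H|}$, take a homogeneous set of size $n|H|$ by Ramsey's theorem, and cut it into consecutive blocks.) Fix $\ell \in \prod_t Z_t$. We claim that $(b^\ell_t: t \in H)$ is an $n$-copy of $H$.

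Suppose instead that $(b^\ell_t: t \in A)$ is consistent for some antichain $A$ of size $n$. For $t \in A$ and $j \in Z_t$, put
\[
e_{t, j} = b_{(\ell(u)\,:\, u < t)^\frown j}.
\]
Each row consists of siblings, so it is $k$-inconsistent. Given a selection $(j_t: t \in A) \in \prod_{t \in A} Z_t$, let $\ell'$ be the result of changing $\ell(t)$ to $j_t$ for each $t \in A$. Since $A$ is an antichain, no label strictly below a member of $A$ has changed, and so $e_{t, j_t} = b^{\ell'}_t$ for all $t \in A$. Since $\ell'$ has the same color as $\ell$, the selection is consistent. Thus $(e_{t,j})$ is a $k$-array of size $n \times n$, a contradiction.
\end{proof}

We also need an easy case of Dilworth's theorem.

\begin{lemma}\label{Chains}
A forest with no antichain of size $n$ is a union of $n$ chains, some possibly empty.
\end{lemma}

\begin{proof}
Let $A$ be an antichain of the largest possible size, so every element is comparable with some $t \in A$. The elements below $t$ form a chain. So do the elements above $t$, since two incomparable ones could replace $t$ in $A$. Hence the elements comparable with $t$ form a chain.
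\end{proof}

\section{The Chain Condition and Saturation}\label{CCSec}

In this section, $\U$ is a nonprincipal ultrafilter on $\B$, and $\lambda = \cc(\B)$. Then $\B$ is infinite, so $\lambda$ is regular and uncountable. The following is Ulrich's pressing-down argument from \cite[Theorem 9.1]{CardChar}, with ``finite-to-one'' in place of ``injective''. The algebra $\B_*$ is there only for Corollary~\ref{Distribution}; for Theorem~\ref{Main} we take $\B_* = \B$.

\begin{lemma}\label{Ladders}
There are an unbounded $S \subseteq \lambda$ and $\B$-names $(\dot{\delta}_\alpha: \alpha \in S)$ for ordinals, such that:
\begin{itemize}
\item[(A)] For all $\alpha \in S$ and $\beta < \alpha$, we have $\|\dot{\delta}_\alpha < \alpha\| = 1$ and $\|\beta < \dot{\delta}_\alpha\| \in \U$.
\item[(B)] Suppose $\B_*$ is a complete Boolean algebra with the $\lambda$-c.c.\ having $\B$ as a complete subalgebra, and $\dot{X}$ is a $\B_*$-name for a subset of $S$ on which $\alpha \mapsto \dot{\delta}_\alpha$ is forced to be finite-to-one. Then $\|\alpha \in \dot{X}\| = 0$ for some $\alpha \in S$.
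\end{itemize}
\end{lemma}

\begin{proof}
Since $\bigwedge \U = 0$, the nonzero elements outside $\U$ are dense, so some maximal antichain is disjoint from $\U$. Choose one, $(\mathbf{c}_\gamma: \gamma < \sigma)$, of least cardinality $\sigma$; then $\aleph_0 \leq \sigma < \lambda$. For each $\gamma_0 < \sigma$ we have $\bigvee_{\gamma \geq \gamma_0} \mathbf{c}_\gamma \in \U$, as otherwise we could merge these elements into one and contradict the minimality of $\sigma$.

Let $S$ be the set of all $\alpha < \lambda$ which are the supremum of a strictly increasing sequence $L_\alpha: \sigma \to \alpha$. Since $\sigma < \lambda$ and $\lambda$ is regular, $S$ is stationary. Let $\dot{\delta}_\alpha$ take the value $L_\alpha(\gamma)$ on $\mathbf{c}_\gamma$. Then (A) holds.

For (B), let $\xi < \lambda$. The set $\{\alpha \in \dot{X}: \dot{\delta}_\alpha = \xi\}$ is forced to be finite, so some maximal antichain of $\B_*$ decides a strict upper bound for it below $\lambda$. This antichain has size less than $\lambda$, so a single $f(\xi) < \lambda$ is forced to be a strict upper bound. Choose $\alpha \in S$ closed under $f$. Then it is forced that if $\alpha \in \dot{X}$, then $\alpha < f(\dot{\delta}_\alpha) < \alpha$. So $\|\alpha \in \dot{X}\| = 0$.
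\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose towards a contradiction that the nonprincipal ultrafilter $\U$ $\mu^+$-saturates $T$, where $\mu \geq \lambda$, and that $\phi$ has the tree property. Let $S$ and $(\dot{\delta}_\alpha: \alpha \in S)$ be as in Lemma~\ref{Ladders}. It suffices to find a name $\dot{X}$ for a subset of $S$, with $\|\alpha \in \dot{X}\| \in \U$ for all $\alpha \in S$, on which $\alpha \mapsto \dot{\delta}_\alpha$ is forced to be finite-to-one.

The existence of a given finite array or copy is expressed by a sentence of $T$. So whichever alternative of Lemma~\ref{Dichotomy} holds in $V$ also holds in $V^\B$, and we can apply compactness there.

\vspace{2mm}

\noindent \textbf{Case A.} In $V^\B$, choose a model of $T$ containing a $k$-array $(\dot{b}_{\xi, \alpha}: \xi, \alpha < \lambda)$. For $\alpha \in S$, let $\dot{a}_\alpha$ name the entry in row $\dot{\delta}_\alpha$ and column $\alpha$. If $\beta < \alpha$ are in $S$, then $\|\dot{\delta}_\beta < \beta < \dot{\delta}_\alpha\| \in \U$. So any finitely many $\dot{a}_\alpha$ lie in distinct rows, and hence are consistent, with value in $\U$. Let $\dot{X}$ be given by Lemma~\ref{Realize}. A consistent family has fewer than $k$ entries in each row, so $\dot{X}$ is as desired.

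\vspace{2mm}

\noindent \textbf{Case B.} For sets of ordinals, write $s \sqsubseteq t$ if $s$ is an initial segment of $t$. In $V^\B$, the subsets of $\lambda$ form a forest under $\sqsubseteq$, in which the union of any chain is an upper bound for it. Choose there a model of $T$ containing an $n$-copy $(\dot{b}_s: s \subseteq \lambda)$ of this forest.

By recursion on $\alpha \in S$, we construct names $\dot{s}_\alpha$ for subsets of $\lambda$ such that:
\begin{itemize}
\item[(1)] It is forced that $\alpha \in \dot{s}_\alpha \subseteq \dot{\delta}_\alpha \cup \{\alpha\}$;
\item[(2)] $\|\dot{s}_\beta \sqsubseteq \dot{s}_\alpha\| \in \U$ for all $\beta \in S \cap \alpha$.
\end{itemize}

Suppose $\alpha \in S \cup \{\lambda\}$, and we have $\dot{s}_\beta$ for all $\beta \in S \cap \alpha$. By (2), any finitely many of these form a chain with value in $\U$, so Lemma~\ref{Realize} applies to the parameters $\dot{b}_{\dot{s}_\beta}$. We get a name $\dot{X}_\alpha$ for a subset of $S \cap \alpha$ such that:
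\begin{itemize}
\item[$(*)$] $\|\beta \in \dot{X}_\alpha\| \in \U$ for all $\beta \in S \cap \alpha$, and $\{\dot{s}_\beta: \beta \in \dot{X}_\alpha\}$ is forced to contain no antichain of size $n$.
\end{itemize}

Suppose first that $\alpha \in S$. By Lemma~\ref{Chains} in $V^\B$, the set $\{\dot{s}_\beta: \beta \in \dot{X}_\alpha\}$ is covered by $n$ chains; let $(\dot{t}_i: i < n)$ name their unions. By $(*)$, for each $\beta \in S \cap \alpha$ there is some $i < n$ with $\|\dot{s}_\beta \sqsubseteq \dot{t}_i\| \in \U$. In fact one $i$ works for all $\beta$: if each $i$ failed at some $\beta_i$, then by (2), every $i$ would fail at the largest of the $\beta_i$. For this $i$, put
\[
\dot{s}_\alpha = (\dot{t}_i \cap \dot{\delta}_\alpha) \cup \{\alpha\}.
\]
Then (1) is clear. For (2), let $\beta \in S \cap \alpha$. Since $\dot{s}_\beta \subseteq \beta + 1$ is forced,
\[
\|\dot{s}_\beta \sqsubseteq \dot{s}_\alpha\| \;\geq\; \|\dot{s}_\beta \sqsubseteq \dot{t}_i\| \wedge \|\beta < \dot{\delta}_\alpha\| \;\in\; \U.
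\]
This completes the recursion.

Finally, take $\alpha = \lambda$ and argue in $V^\B$. Suppose $\beta < \gamma$ are in $S$ and $\dot{\delta}_\beta = \dot{\delta}_\gamma$. Then $\dot{\delta}_\gamma < \beta < \gamma$, so (1) gives $\beta \in \dot{s}_\beta \setminus \dot{s}_\gamma$ and $\gamma \in \dot{s}_\gamma \setminus \dot{s}_\beta$. Thus $\dot{s}_\beta$ and $\dot{s}_\gamma$ are incomparable. By $(*)$, the map $\beta \mapsto \dot{\delta}_\beta$ takes each value fewer than $n$ times on $\dot{X}_\lambda$. So $\dot{X} = \dot{X}_\lambda$ is as desired.
\end{proof}

\begin{remark}
The formula $\phi$ is never changed in the argument, and Lemma~\ref{Realize} is applied only to positive $\phi$-types of size at most $\cc(\B)$. So every formula with the tree property witnesses the failure of saturation by a type of this form.
\end{remark}

Theorem 9.1 of \cite{CardChar} has a further clause about distributions. It follows from Lemma~\ref{Ladders} just as it does there, and we include it for completeness.

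A \emph{$J$-distribution} in $\B$ is an order-reversing map $\mathbf{A}: [J]^{<\aleph_0} \to \B \setminus \{0\}$ with $\mathbf{A}(\emptyset) = 1$. A \emph{multiplicative refinement} of $\mathbf{A}$ is a distribution $\mathbf{B} \leq \mathbf{A}$ with $\mathbf{B}(s) = \bigwedge_{j \in s} \mathbf{B}(\{j\})$ for all $s$. Say that $\mathbf{A}$ is a \emph{$(J, \Delta(TP_2))$-distribution} if whenever $s \subseteq J$ is finite and $\mathbf{c} \neq 0$ decides $\mathbf{A}(t)$ for all $t \subseteq s$, there is $g: s \to \omega \times \omega$ such that for all $t \subseteq s$, $\mathbf{c} \leq \mathbf{A}(t)$ if and only if $g[t]$ is the graph of a partial function.

\begin{corollary}\label{Distribution}
Some $(\lambda, \Delta(TP_2))$-distribution with values in $\U$ has no multiplicative refinement in any $\B_*$ as in Lemma~\ref{Ladders}(B).
\end{corollary}

\begin{proof}
Since $|S| = \lambda$, we may index by $S$. Let $\mathbf{A}(s)$ be the value of ``the $\dot{\delta}_\alpha$ for $\alpha \in s$ are distinct''. This is in $\U$ by Lemma~\ref{Ladders}(A). If $\mathbf{c} \neq 0$ decides $\mathbf{A}(t)$ for all $t \subseteq s$, then it decides the equivalence relation $\dot{\delta}_\alpha = \dot{\delta}_\beta$ on $s$. Number the classes and the elements of $s$, and let $g(\alpha)$ be the pair consisting of the number of the class of $\alpha$ and the number of $\alpha$. This shows that $\mathbf{A}$ is an $(S, \Delta(TP_2))$-distribution.

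If $\mathbf{B}$ were a multiplicative refinement of $\mathbf{A}$ in $\B_*$, then $\|\alpha \in \dot{X}\| = \mathbf{B}(\{\alpha\}) \neq 0$ would define a name on which $\alpha \mapsto \dot{\delta}_\alpha$ is forced to be injective. This contradicts Lemma~\ref{Ladders}(B).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chernikov} A. Chernikov. $\mathrm{SOP}_2 = \mathrm{SOP}_3$. arXiv:2608.13291, 2026.

\bibitem{Jech} T. Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{KKS} B. Kim, H.-J. Kim, and L. Scow. Tree indiscernibilities, revisited. \emph{Arch. Math. Logic}, 53:211--232, 2014.

\bibitem{DividingLine} M. Malliaris and S. Shelah. A dividing line within simple unstable theories. \emph{Adv. Math.}, 249:250--288, 2013.

\bibitem{ConsUltr} M. Malliaris and S. Shelah. Constructing regular ultrafilters from a model-theoretic point of view. \emph{Trans. Amer. Math. Soc.}, 367:8139--8173, 2015.

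\bibitem{pEqualsT} M. Malliaris and S. Shelah. Cofinality spectrum theorems in model theory, set theory, and general topology. \emph{J. Amer. Math. Soc.}, 29:237--297, 2016.

\bibitem{Optimals} M. Malliaris and S. Shelah. Existence of optimal ultrafilters and the fundamental complexity of simple theories. \emph{Adv. Math.}, 290:614--681, 2016.

\bibitem{ShelahIso} S. Shelah. \emph{Classification Theory and the Number of Non-Isomorphic Models}. Second edition, North-Holland, 1990.

\bibitem{SH500} S. Shelah. Toward classifying unstable theories. \emph{Ann. Pure Appl. Logic}, 80:229--255, 1996.

\bibitem{CardChar} D. Ulrich. Cardinal characteristics of models of set theory. arXiv:1811.05444, 2018.

\bibitem{BVModels} D. Ulrich. Keisler's order and full Boolean-valued models. arXiv:1810.05335, 2018.

\bibitem{Pseudosat} D. Ulrich. Pseudosaturation and the interpretability orders. arXiv:1811.05448, 2018.

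\end{thebibliography}

\end{document}
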